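# Normalizers and centralizers in periodic FC-groups: the independence of $\mathcal Y=\mathcal Z$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a periodic $FC$-group in which every infinite subgroup $H$ has at most $|H|$ conjugates. Tomkinson asked whether $[G:C_G(H)]\le|H|$ must then hold for all infinite $H$; in his notation, whether $\mathcal Y=\mathcal Z$. We show that this is independent of $ZFC$, relative to a supercompact cardinal. The continuum hypothesis gives a counterexample of size $\omega_1$, which also settles three questions of Brendle. In the other direction, $\mathcal Y=\mathcal Z$ holds for groups of all sizes in an Easton extension of a model with a supercompact cardinal. Large cardinals cannot be avoided: $\mathcal Y=\mathcal Z$ implies that there is an inner model with a measurable cardinal.

## Introduction

**The problem and its history.** A group is an *$FC$-group* if its conjugacy classes are finite. B. H. Neumann [9] proved that if every subgroup of a group has finitely many conjugates, then the centre has finite index. So finite bounds on the indices of normalizers give finite bounds on the indices of centralizers. Two classes studied by Tomkinson [14], [15, chapter 3] express the corresponding bounds for infinite cardinals.

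- $\mathcal Y$ is the class of periodic $FC$-groups $G$ with $[G:N_G(H)]\le|H|$ for all infinite $H\le G$.
- $\mathcal Z$ is the class of periodic $FC$-groups $G$ with $[G:C_G(H)]\le|H|$ for all infinite $H\le G$.

Evidently $\mathcal Z\subseteq\mathcal Y$. Tomkinson asked whether the classes are equal [15, Question 3F], and he proved that they agree on extraspecial groups of size $\omega_1$ [14].

Brendle [1] extended this to finite-by-abelian groups of size $\omega_1$. He also showed that the classes consistently agree on all groups of size $\omega_1$, and, using an inaccessible cardinal, on all groups of size at most $\omega_2$. He left three questions open.

- Does $ZFC$ prove $\mathcal Y=\mathcal Z$ for groups of size $\omega_1$? (Question 1′)
- Must an $FC$-group with $|G/Z(G)|=\omega_1$ have a subgroup with uncountably many conjugates? (Question 1; he conjectured that it must.)
- If a group $\Phi$ of $FC$-automorphisms of a countable periodic $FC$-group has size of uncountable cofinality, must some subgroup have $|\Phi|$ images? (Question 1″)

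We know of no earlier example of a group in $\mathcal Y\setminus\mathcal Z$, under any hypothesis, and of no earlier model of $\mathcal Y=\mathcal Z$.

**The main results.** The equality can fail at the first possible cardinal.

**Theorem A.** *Assume $CH$. There is a periodic $FC$-group $G$ of size $\omega_1$ in which every subgroup has at most countably many conjugates, but some countable normal subgroup $U$ satisfies $[G:C_G(U)]=\omega_1$. In particular $G\in\mathcal Y\setminus\mathcal Z$.*

The example gives negative answers to all three questions under $CH$. Together with [1, Theorem B], it shows that the case $\kappa=\omega_1$ of Tomkinson's Question 7A in [15] is independent of $ZFC$. Our principal result goes the other way, with no restriction on the size of the group.

**Theorem B.** *If $ZFC$ is consistent with a supercompact cardinal, then it is consistent with $\mathcal Y=\mathcal Z$.*

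No large cardinal is needed if the size of the groups is bounded.

**Theorem B′.** *Assume $GCH$, and let $\theta\ge\omega_2$ be regular. In some cofinality-preserving forcing extension, every $\mathcal Y$-group of size at most $\theta^+$ lies in $\mathcal Z$.*

For the full statement, large cardinals are necessary.

**Theorem C.** *Let $\sigma_0<\sigma_1<\cdots$ be uncountable limit cardinals with supremum $\lambda$. Suppose that $\square_\sigma$ and $2^\sigma=\sigma^+$ hold for $\sigma=\lambda$ and for each $\sigma=\sigma_n$. Then for every prime $p$ there is an extraspecial $p$-group of size $\lambda^+$ in $\mathcal Y\setminus\mathcal Z$.*

**Corollary.** *If $\mathcal Y=\mathcal Z$, even just for extraspecial $p$-groups for one prime $p$, then there is an inner model with a measurable cardinal.*

**The organization of the paper.** The set theory that we quote is collected in §1.

Theorem A is proved in §2. The final diagonalization follows [1, 4.2]. The new ingredient is a countable group in which all subgroups missing a fixed central involution are small. It is built from the laws that Bryant [2] and Kleiman [8] used for the finite basis problem.

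In §3 we reduce a counterexample to a standard form, attached to a cardinal $\lambda$. Singular $\lambda$ are analysed in §4, and §5 proves Theorems B and B′. For regular $\lambda$ we add a generic abelian subgroup, an idea from [1, 4.4]. The main difficulty is singular $\lambda$ of countable cofinality, where we need Theorem 4.3.

Theorem C is proved in §6. As in [1, 5.3], a Kurepa-type family acts by central automorphisms. The group on which it acts comes from graphs in the style of Hajnal and Máté [6] and Rinot [11].

**Notation.** We write $[u,k]=u^{-1}k^{-1}uk$. If $F$ is a set of functions, then $F{\restriction}X=\{f{\restriction}X:f\in F\}$. We use freely that every finite subset of a periodic $FC$-group lies in a finite normal subgroup.

## § 1. Set-theoretic preliminaries

**1.1. Easton forcing.** Let $J$ be a set of pairs $(\mu,\alpha)$, where $\mu$ is an infinite regular cardinal and $\alpha$ is an ordinal. The conditions of $\mathbb P_J$ are the partial functions $q$ on $J$ such that

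- $q(\mu,\alpha)\in\mu^{<\mu}$;
- for every regular $\sigma$, fewer than $\sigma$ pairs $(\mu,\alpha)\in\operatorname{dom}q$ have $\mu\le\sigma$.

They are ordered by coordinatewise extension. Each $(\mu,\alpha)\in J$ contributes a generic function $\mu\to\mu$. For $I\subseteq J$ we have $\mathbb P_J\cong\mathbb P_I\times\mathbb P_{J\setminus I}$.

The following facts are standard under $GCH$ (see [7, chapter 15]). The forcing $\mathbb P_J$ preserves cofinalities. It is countably closed if $\mu=\omega$ does not occur in $J$. It is $\theta^+$-cc if $\theta$ is regular and all $\mu$ occurring are at most $\theta$. It is $\kappa$-cc if $\kappa$ is Mahlo and $J\subseteq\kappa\times\kappa$.

**1.2. Squares.** A *limit point* of a set $Y$ of ordinals is an ordinal $\rho>0$ with $\sup(Y\cap\rho)=\rho$. An infinite $Y$ has a largest limit point $\rho$, and then $Y\setminus\rho$ is finite.

A *$\square_\sigma$-sequence* assigns to each limit $\beta<\sigma^+$ a club $C_\beta\subseteq\beta$ of order type at most $\sigma$, so that $C_\beta\cap\rho=C_\rho$ for every limit point $\rho$ of $C_\beta$. We put $C_0=\emptyset$ and write $C_\beta(i)$ for the $i$-th element of $C_\beta$.

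**Theorem** (Rinot [10, Theorem B]). *Let $\sigma$ be an uncountable limit cardinal with $\square_\sigma$ and $2^\sigma=\sigma^+$. Then some $\square_\sigma$-sequence has the following property. Let $\theta<\sigma$ be a limit ordinal, let $A_i\subseteq\sigma^+$ $(i<\theta)$ be unbounded, and let $D\subseteq\sigma^+$ be club. Then there is $\delta$ with $\operatorname{otp}C_\delta=\theta$ such that, for all $i<\theta$, we have $C_\delta(i+1)\in A_i$ and some point of $D$ lies strictly between $C_\delta(i)$ and $C_\delta(i+1)$.*

## § 2. Laws of finite 2-groups and the case $\omega_1$

**2.1.** For a group $X$, let $X^2$ be the subgroup generated by the squares. Let $\mathfrak V$ be the variety defined by $(((X^2)^2)^2)^2=1$. Its finitely generated members are finite 2-groups. Put
$$w_n=(x_1^2x_2^2\cdots x_n^2)^4,$$
and let $w_n(X)$ be the subgroup generated by the values of $w_n$ in $X$. For $m>n$, the law $w_m=1$ implies $w_n=1$.

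Let $n_1$ be the order of the free 2-generator group of $\mathfrak V$. In a group of order at most $n$, every product of squares is a product of $n$ squares. So for $n\ge n_1$, a 2-generator group in $\mathfrak V$ that satisfies $w_n=1$ satisfies $w_m=1$ for all $m$.

The next lemma is due to Bryant [2] and Kleiman [8]. We include a proof in the form we need.

**2.2. Lemma.** *For every $n$ there are $m>n$ and a finite group $R\in\mathfrak V$ with $w_n(R)=1\ne w_m(R)$.*

*Proof.* Let $Q_0$ be free of rank $2n$ in the variety of groups whose squares are central of order at most 2. Then $|Q_0^2|=2^{n(2n+1)}$, while $Q_0$ has at most $2^{2n}$ squares. So some element of $Q_0^2$ is not a product of $n$ squares. Put $Q=Q_0\times(\mathbb Z_2\wr(\mathbb Z_2\times\mathbb Z_2))$. The wreath product has a non-central square. Hence $Q^2$ is elementary abelian and contains an element $z$ that is neither central in $Q$ nor a product of $n$ squares.

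Let $B$ be generated by involutions $b_q$ $(q\in Q)$ and a central involution $c$, with $[b_q,b_r]=c$ if $q^{-1}r=z$ and $[b_q,b_r]=1$ otherwise. This is a central product of dihedral groups of order 8. Form $R=B\rtimes Q$ with $gb_qg^{-1}=b_{gq}$. Then $R\in\mathfrak V$.

Let $x=bg$, where $g\in Q^2$ and $b\equiv\prod_{q\in I}b_q$ modulo $\langle c\rangle$. Put $b'=gbg^{-1}$. Then $x^2=bb'$ and $b'^2=b^2\in\langle c\rangle$. So $x^4=[b,b']=c^N$, where $N$ counts the pairs $(q,r)\in I\times I$ with $q^{-1}gr=z$. Since $g^2=z^2=1$, this set of pairs is symmetric. Therefore
$$N\equiv|\{q\in I:q^{-1}gq=z\}|\pmod 2 .$$

If $x$ is a product of $n$ squares, then so is every conjugate of $g$, and $x^4=1$. Now take $a\in Q$ not commuting with $z$. The element $x=b_1b_az=(b_1a)^2a^{-2}z$ is a product of squares, and the formula gives $x^4=c$. ∎

**2.3. Lemma.** *Let $n\ge n_1$ and $t\ge1$. There are $m>n$, $k\ge t$, a finite 2-group $P$, and a subgroup $C\le Z(P)\cap P^2$ of order 2 such that*

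1. *$w_n(P)=1$ and $\dim P/P^2=tk$;*
2. *$w_m(H)=C$ for every $H\le P$ whose image in $P/P^2$ has dimension at least $k$.*

*Proof.* Take $m$ from 2.2. For a group $X$, put $X_{(1)}=X$ and $X_{(i+1)}=[X_{(i)},X]X_{(i)}^2$. Let $\ell$ be least such that some finite $X\in\mathfrak V$ with $X_{(\ell+1)}=1$ has $w_n(X)=1\neq w_m(X)$. Let $M_d$ be the free group of rank $d$ in the subvariety of $\mathfrak V$ defined by $w_n=1$ and $X_{(\ell+1)}=1$. By minimality, $w_m(M_d)\le(M_d)_{(\ell)}$. So $w_m(M_d)$ is central and elementary abelian.

If two homomorphisms $M_m\to M_d$ agree modulo $M_d^2$, then by induction on $i$ they agree on $(M_m)_{(i)}$ modulo $(M_d)_{(i+1)}$. Hence a value of $w_m$ in $M_d$ depends only on its arguments modulo $M_d^2$. It follows that all subgroups $H$ with a given image $W$ in $M_d/M_d^2$ have the same subgroup $w_m(H)$. Call it $L_W$.

Let $s$ be least with $w_m(M_s)\ne1$. By 2.1, $s\ge3$. We claim that
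$$\dim W=k\quad\Longrightarrow\quad\dim L_W\ge\tbinom ks .$$
Automorphisms of $M_d/M_d^2$ lift to $M_d$, so we may assume that $W$ is spanned by $k$ of the free generators. For each set $I$ of $s$ of these, choose $1\ne y_I\in w_m(\langle I\rangle)$. The retraction onto $\langle I\rangle$ fixes $y_I$. By the minimality of $s$, it kills every other $y_{I'}$. So the $y_I$ are independent, which proves the claim.

Choose $k\ge t$ with $\binom ks>tk^2$, and put $d=tk$. There are at most $2^{tk^2}$ subspaces $W$ of dimension $k$. For each of them, a proportion at most $2^{-\binom ks}$ of the linear functionals on $w_m(M_d)$ vanish on $L_W$. So some functional $\chi$ vanishes on none of these $L_W$. Take $P=M_d/\ker\chi$ and $C=w_m(P)$. ∎

**2.4. The group.** For $i=1,2,\dots$, apply 2.3 with
$$n=n_i,\qquad t=t_i=\max(2i+1,\ |P_1|\cdots|P_{i-1}|).$$
Call the resulting objects $n_{i+1}$, $k_i$ and $P_i$. Let $U$ be the central product of the $P_i$, with their distinguished subgroups identified to a single $C=\langle c\rangle$. Put $V_i=P_i/P_i^2$, and let $\pi_i:U\to V_i$ be the natural map. Note that $\dim V_i>2ik_i$.

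The elementary abelian group $\Lambda=\prod_iV_i^*$ acts faithfully on $U$ by
$$u^f=u\,c^{f(u)},\qquad\text{where } f(u)=\sum_if(i)(\pi_iu).$$
Let $\Gamma=U\rtimes\Lambda$. Then $\Gamma/C=\bigoplus_i(P_i/C)\times\Lambda$. So $\Gamma$ is a periodic $FC$-group, and the maps $\pi_i$ extend to $\Gamma$.

**Lemma.** *If $H\le\Gamma$ and $H\cap C=1$, then $\dim\pi_i(H)<2k_i$ for all $i$.*

*Proof.* Let $H_0$ consist of the elements of $H$ with trivial component in $P_j/C$ for all $j<i$. Its index is at most $t_i\le k_i$, so it suffices to show that $\dim\pi_i(H_0)<k_i$. Put $w=w_{n_{i+1}}$.

Every element of $H_0$ has the form $abf$, with $a\in P_i$, $b\in\langle P_j:j>i\rangle$ and $f\in\Lambda$. Since $(abf)^2\equiv(ab)^2$ modulo $C$, the factors $f$ do not affect the values of $w$. The factors $b$ do not affect them either, because $\langle P_j:j>i\rangle$ centralizes $P_i$ and satisfies $w=1$.

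Thus $w(H_0)=w(H_1)$, where $H_1\le P_i$ is the group of all $a$ that occur. If $\dim\pi_i(H_0)\ge k_i$, then 2.3 gives $C=w(H_1)\le H$, a contradiction. ∎

**2.5. Proof of Theorem A.** Using $CH$, list as $\langle W_i^\beta:i\ge1\rangle$ $(\beta<\omega_1)$ all sequences of subspaces $W_i\le V_i$ with $\dim W_i<2k_i$. For $0<\alpha<\omega_1$, write $\alpha=\{\beta_1,\beta_2,\dots\}$. Choose $f_\alpha\in\Lambda$ so that each $f_\alpha(i)$ is nonzero and vanishes on $W_i^{\beta_1}+\dots+W_i^{\beta_i}$. Then

$(*)$ if $\beta<\alpha$, then $f_\alpha(i)$ vanishes on $W_i^\beta$ for all but finitely many $i$.

For each $\alpha$ there is $\beta$ such that, for every $i$, $W_i^\beta$ is a line on which $f_\alpha(i)$ is nonzero. By $(*)$, only countably many $f_{\alpha'}$ equal $f_\alpha$. So $F=\langle f_\alpha:0<\alpha<\omega_1\rangle$ has size $\omega_1$. Put $G=U\rtimes F$. Then $[G:C_G(U)]=\omega_1$.

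Let $H\le G$. Since $[G:F]=\omega$, it suffices to show that $N_F(H)$ has countable index in $F$. If $C\le H$, then $F$ normalizes $H$, because $[G,F]\le C$. Otherwise $H\cap C=1$, and by 2.4 there is $\beta$ with $\pi_i(H)=W_i^\beta$ for all $i$. By $(*)$, each $f_\alpha$ with $\alpha>\beta$ acts on $H$ like a finitely supported element of $\Lambda$. There are only countably many such elements. So the homomorphism $F\to\operatorname{Hom}(H,C)$, $f\mapsto[\,\cdot\,,f]$, has countable image. Its kernel is $C_F(H)$. ∎

Here $|G/Z(G)|=\omega_1$, and $F$ is a group of $FC$-automorphisms of $U$. So $G$ also answers Questions 1 and 1″ of [1].

## § 3. Minimal counterexamples

**3.1.** Let $\lambda$ be an infinite cardinal. A *$\lambda$-configuration* consists of a periodic $FC$-group $G$ of size $\lambda^+$, a normal subgroup $U$ of size $\lambda$, a subgroup $C\le U\cap Z(G)$ of prime order $p$, and a subgroup $K\le G$ with $[U,K]\le C$, such that

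(a) $[G:C_G(S)]\le|S|$ for every infinite $S\subseteq G$ of size less than $\lambda$;

(b) the group $F=\{f_k:k\in K\}\le\operatorname{Hom}(U,C)$, where $f_k(u)=[u,k]$, has size $\lambda^+$.

By (a) and the $FC$-property, for $X\subseteq U$ with $|X|<\lambda$,
$$F{\restriction}X\text{ is finite if $X$ is finite, and has size at most $|X|$ otherwise.}\tag{1}$$

Call the configuration *separated* if some $H\le U$ satisfies $H\cap C=1$ and $|F{\restriction}H|=\lambda^+$. For such $H$, the conjugate $H^k=\{hf_k(h):h\in H\}$ determines $f_k{\restriction}H$. So $H$ has $\lambda^+$ conjugates, and $G\notin\mathcal Y$.

**3.2. Lemma.** *If $\Gamma\in\mathcal Y\setminus\mathcal Z$, then for some $\lambda<|\Gamma|$ there is a $\lambda$-configuration that is not separated.*

*Proof.* Let $\lambda$ be the least size of an infinite subgroup whose centralizer has index greater than that size. Taking the normal closure, we get a normal subgroup $U_0$ of size $\lambda$ with $[\Gamma:C_\Gamma(U_0)]>\lambda$.

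For $g\in\Gamma$, the commutators $[u,g]$ with $u\in U_0$ lie in a finite normal subgroup of $\Gamma$ contained in $U_0$. There are at most $\lambda$ such subgroups. So for one of them, $N$, the group $K_0=C_\Gamma(U_0/N)$ induces more than $\lambda$ automorphisms on $U_0$.

Put $U_1=C_{U_0}(N)$ and $K_1=C_{K_0}(N)$. These have finite index in $U_0$ and $K_0$. Finite sets have centralizers of finite index, so $K_1$ induces more than $\lambda$ automorphisms on $U_1$. Moreover $[U_1,K_1]\le Z(N)$, and $Z(N)$ is central in $U_1K_1$.

For $B\le Z(N)$, put $K(B)=\{k\in K_1:[U_1,k]\le B\}$. Some consecutive terms $B'<B$ of a composition series of $Z(N)$ satisfy $[K(B):K(B')]>\lambda$. Let $K_2\le K(B)$ be generated by $\lambda^+$ elements that are distinct modulo $K(B')$. Set $G=U_1K_2/B'$, and let $U,K,C$ be the images of $U_1,K_2,B$.

Both (a) and membership in $\mathcal Y$ pass to subgroups and to quotients by finite normal subgroups. So this is a $\lambda$-configuration with $G\in\mathcal Y$. ∎

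**3.3.** Fix a $\lambda$-configuration. For $C\le S\le G$ with $|S|<\lambda$, put
$$E(S)=\{x\in C_U(S):\langle x\rangle\cap S=1\}.$$
This set decreases as $S$ increases. The next lemma says that it is nevertheless large.

**Lemma.** *For every $X\le U$ there is $T\subseteq X$ such that no nontrivial homomorphism $X\to C$ is trivial on both $X\cap E(S)$ and $T$. The set $T$ can be taken finite if $S$ is finite, and of size at most $|S|$ otherwise.*

*Proof.* Let $\nu=\omega$ if $S$ is finite, and $\nu=|S|^+$ otherwise. Sets of size less than $\nu$ have centralizers of index less than $\nu$. Let $L$ be generated by $X\cap E(S)$, the commutators of $X$, and the $p$-th powers of $X$. It suffices to show that $|X/L|<\nu$, for then a transversal serves as $T$.

Suppose not. Recursively choose $x_\xi\in X$ $(\xi<\nu)$ that centralizes $S$ and all earlier $x_\eta$, and lies outside $L\langle x_\eta:\eta<\xi\rangle$. This is possible because the centralizer has index less than $\nu$ in $X$, whereas the latter subgroup has index at least $\nu$. The group $A=\langle x_\xi:\xi<\nu\rangle$ is abelian, and $|AL/L|=\nu$.

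Choose $B\le A$ maximal with $B\cap S=1$. Then $B\subseteq X\cap E(S)\subseteq L$. By maximality, the socle of $A/B$ lies in $(A\cap S)B/B$. So the $p$-component of $A/B$ embeds in a direct sum of fewer than $\nu$ Prüfer groups. Such a group has no elementary abelian quotient of size $\nu$. But $AL/L$ is such a quotient. ∎

Taking $X=U$ and using (1), we obtain:
$$\text{fewer than $\lambda$ members of $F$ are trivial on }E(S).\tag{2}$$

**3.4.** Suppose that elements $x_i\in E(S_i)$ are indexed by a linearly ordered set, and that $S_i$ contains $C$ and all $x_j$ with $j<i$. Then the $x_i$ commute, and *they generate a subgroup $H$ with $H\cap C=1$*. Indeed, if a product of powers of distinct $x_i$ lies in $C$, then its factor with the largest index $i$ lies in $\langle x_i\rangle\cap S_i=1$. Now use induction on the number of factors.

## § 4. Singular cardinals

**4.1.** The case of uncountable cofinality is a variant of a theorem of Erdős, Hajnal and Milner [4].

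**Lemma.** *If $\omega<\operatorname{cf}\lambda<\lambda$, there is no $\lambda$-configuration.*

*Proof.* Let $\langle\lambda_i:i<\operatorname{cf}\lambda\rangle$ be a continuous increasing sequence of cardinals cofinal in $\lambda$, with $\lambda_0>\operatorname{cf}\lambda$. Write $U$ as an increasing union of sets $U_i$ of size $\lambda_i$. By (1), we can list $F{\restriction}U_i=\{t_{i,\xi}:\xi<\lambda_i\}$.

By Fodor's lemma, each $f\in F$ has an index $j$ such that, for unboundedly many $i$, the function $f{\restriction}U_i$ belongs to
$$N_j=\{t_{i',\xi}:i'<\operatorname{cf}\lambda,\ \xi<\min(\lambda_{i'},\lambda_j)\}.$$
One $j$ works for $\lambda^+$ many $f$. Choose $X\subseteq U$ of size $\lambda_j$ containing a point of disagreement for each pair of incompatible functions in $N_j$. Those $\lambda^+$ functions $f$ then have distinct restrictions to $X$, contradicting (1). ∎

**4.2.** For the rest of this section, $\lambda$ is singular of cofinality $\omega$. We shall distribute $U$ over the regular cardinals below $\lambda$ in a way that cannot be essentially improved. The method is related to Shelah's arguments on covering numbers [12].

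A *rank function* on a set $Y$ is a map $r$ from $Y$ to the uncountable cardinals below $\lambda$ such that
$$|\{y:r(y)<\sigma\}|<\sigma\quad\text{for every uncountable regular }\sigma .$$
Call $r$ *regular* if all its values are regular. The following is immediate.

(3) Given at most $\rho$ rank functions, all with values at least $\rho$, their pointwise minimum is a rank function on the union of their domains.

In particular, (3) applies to any countable family of rank functions.

**Lemma.** *For every rank function $r$ there is a regular rank function $r'\le r$ with the same domain.*

*Proof.* We show the following by induction on the cardinal $\sigma$. If $\tau$ is uncountable and regular, and $r$ takes values in $[\tau,\sigma]$, then $r'$ can be found with values at least $\tau$.

Suppose $\sigma$ is regular. Fewer than $\sigma$ points have rank below $\sigma$, so their ranks are bounded below $\sigma$. Apply the induction hypothesis to these points and leave the others unchanged.

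Suppose $\sigma$ is singular. Put $\rho=\max(\tau,\operatorname{cf}\sigma)$, and choose regular cardinals $\sigma_i\in[\rho,\sigma)$, for $i<\operatorname{cf}\sigma$, cofinal in $\sigma$. Apply the induction hypothesis to the points of rank at most $\rho$. For each $i$, apply it also to the points of rank in $[\rho,\sigma_i]$, with $\rho$ in place of $\tau$. There are at most $\sigma$ points of rank $\sigma$. Cover them by sets of size at most $\sigma_i$, and give the $i$-th set the constant rank $\sigma_i$. Two applications of (3) combine all these functions. ∎

**4.3.** Fix a $\lambda$-configuration, and let $r$ be a regular rank function on $U$. For uncountable regular $\mu$, put
$$X_\mu=\langle u:r(u)\le\mu\rangle,\qquad X_{<\mu}=\langle u:r(u)<\mu\rangle .$$
Then $|X_\mu|\le\mu$ and $|X_{<\mu}|<\mu$.

A *bound* for $r$ is a sequence $\langle S_\mu:\mu\in\operatorname{ran}r\rangle$ with $C\le S_\mu\le G$ and $|S_\mu|<\mu$. We say that $f\in F$ *escapes* the bound if $f$ is nontrivial on $X_\mu\cap E(S_\mu)$ for a set of $\mu\in\operatorname{ran}r$ that is unbounded in $\lambda$.

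**Theorem.** *If $2^\omega<\lambda$, there is a regular rank function on $U$ all of whose bounds are escaped by members of $F$.*

*Proof.* Suppose not. We construct a pointwise non-increasing sequence $\langle r_\beta:\beta<\omega_1\rangle$ of regular rank functions on $U$. Fix uncountable regular cardinals $\lambda_n$ increasing to $\lambda$. Since $U$ is a union of sets of sizes $\lambda_n$, (3) provides $r_0$. At limit stages take the pointwise minimum.

Given $r_\beta$, let $a$ be its range and let $X^\beta_\mu$ be the associated subgroups. Choose a bound $\langle S^\beta_\mu\rangle$ that no member of $F$ escapes. Let $T^\beta_\mu\subseteq X^\beta_\mu$ be given by Lemma 3.3 for $S^\beta_\mu$. For $\mu\in a$ with $\mu>\omega_1$, put
$$\mu^-=\max\bigl(\omega_1,\ |T^\beta_\mu|,\ \sup(a\cap\mu)\bigr)<\mu .$$
To each point of the union of these sets $T^\beta_\mu$, assign the least $\mu^-$ for which it lies in $T^\beta_\mu$.

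This is a rank function. To see this, let $\sigma$ be uncountable and regular. The sets $T^\beta_\mu$ with $\mu<\sigma$ all lie in $X^\beta_{<\sigma}$. If $\mu\ge\sigma$ and $\mu^-<\sigma$, then $\mu=\min(a\setminus\sigma)$ and $|T^\beta_\mu|<\sigma$. So fewer than $\sigma$ points receive a value below $\sigma$.

By (3) and Lemma 4.2, there is now a regular rank function $r_{\beta+1}\le r_\beta$ with
$$r_{\beta+1}(u)<\mu\qquad\text{whenever }\omega_1<\mu\in a\text{ and }u\in T^\beta_\mu .\tag{4}$$
This completes the construction.

No $f\in F$ escapes any of the chosen bounds. So for each $f$ there are $n<\omega$ and a countably infinite $B\subseteq\omega_1$ such that

(5) $f$ is trivial on $X^\beta_\mu\cap E(S^\beta_\mu)$ whenever $\beta\in B$ and $\lambda_n<\mu\in\operatorname{ran}r_\beta$.

The set $Y_n=\{u:r_\beta(u)\le\lambda_n\text{ for some }\beta\}$ has size at most $\lambda_n$. By (1) and $2^\omega<\lambda$, there are at most $\lambda$ triples $(n,B,f{\restriction}Y_n)$. So two distinct members of $F$ have the same triple. Their quotient $g$ is nontrivial, is trivial on $Y_n$, and satisfies (5).

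Put $m_\beta=\min\{r_\beta(u):g(u)\ne1\}$. These cardinals are non-increasing in $\beta$, and all exceed $\lambda_n$. Let $\beta\in B$ and $\mu=m_\beta$. Then $g$ is nontrivial on $X^\beta_\mu$. By (5), it is nontrivial on $T^\beta_\mu$. By (4), $m_{\beta+1}<m_\beta$. As $B$ is infinite, we obtain an infinite descending sequence of cardinals, a contradiction. ∎

## § 5. A model of $\mathcal Y=\mathcal Z$

**5.1.** Assume that $V$ satisfies $GCH$ and that $\kappa$ is supercompact. This is consistent relative to a supercompact cardinal. Put
$$J=(\{\omega\}\times\omega_2)\cup\{(\mu,\alpha):\omega<\mu<\kappa,\ \mu\text{ regular},\ \alpha<\kappa\},$$
and let $\mathcal G$ be $\mathbb P_J$-generic. The model $V[\mathcal G]$ is obtained from a countably closed extension of $V$ by adding $\omega_2$ Cohen reals. It has the same cofinalities as $V$, and it satisfies $2^\omega=\omega_2$.

We shall show that every configuration in $V[\mathcal G]$ is separated. Large configurations are excluded by the usual reflection argument against Kurepa families (compare [5]).

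**5.2. Lemma.** *In $V[\mathcal G]$ there is no $\lambda$-configuration with $\lambda\ge\kappa$.*

*Proof.* Suppose there is one, and regard $F$ as a family of $\lambda^+$ functions from $\lambda$ to $p$. In $V$, take $j:V\to M$ with critical point $\kappa$, with $j(\kappa)>\lambda^+$, and with $M$ closed under $\lambda^+$-sequences.

The conditions of $j(\mathbb P_J)$ with domain in $J$ are exactly the conditions of $\mathbb P_J$, and $j$ fixes them. So $j(\mathbb P_J)\cong\mathbb P_J\times\mathbb R$ for some $\mathbb R$. If $\mathcal H$ is $\mathbb R$-generic over $V[\mathcal G]$, then $j$ extends to an elementary embedding $V[\mathcal G]\to M[\mathcal G\times\mathcal H]$. By 1.1, applied in $M$, the target has the same cardinals as $M$. In particular, $\lambda$ and $(\lambda^+)^V$ are cardinals there.

By the closure of $M$, the target contains $F$, an enumeration of $F$ in type $(\lambda^+)^V$, and $j{\restriction}\lambda$. Put $X=j[\lambda]$, a set of size $\lambda<j(\lambda)$. Since $j(f)(j(\xi))=f(\xi)$, the family $j(F){\restriction}X$ has size at least $(\lambda^+)^V$ in the target. This contradicts (1), transferred by $j$. ∎

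**5.3.** Now fix a $\lambda$-configuration in $V[\mathcal G]$ with $\lambda<\kappa$. It is coded by a subset of $\lambda^+$. By the chain conditions, it lies in $V_1=V[\mathcal G\cap\mathbb P_{J\setminus I}]$, where for a suitable $\alpha$
$$I=\{(\omega,\alpha)\}\ \text{ if }\lambda=\omega,\qquad I=\{(\mu,\alpha)\in J:\mu>\omega\}\ \text{ if }\lambda>\omega .$$
For $\lambda=\omega$ we use here that the Cohen reals are added by ccc forcing over the countably closed extension.

Since $V_1$ and $V[\mathcal G]$ have the same cardinals, the given objects form a $\lambda$-configuration in $V_1$ too. The model $V[\mathcal G]$ is a generic extension of $V_1$ by $\mathbb P_I$, as computed in $V$. Let $h_\mu:\mu\to\mu$ be the generic function at $(\mu,\alpha)\in I$. For $q\in\mathbb P_I$, write $q_\mu=q(\mu,\alpha)$, taken to be empty if undefined.

**5.4. Lemma.** *If $\lambda$ is regular, the configuration is separated in $V[\mathcal G]$.*

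*Proof.* Fix a bijection $e:\lambda\to U$ in $V_1$. Put $x_\xi=e(h_\lambda(\xi))$ and $S_\xi=\langle C,x_\eta:\eta<\xi\rangle$. Let $H$ be generated by those $x_\xi$ that lie in $E(S_\xi)$. By 3.4, $H\cap C=1$.

Suppose $f\in F$ is trivial on $H$. Some $q$ in the generic filter forces this. Let $\xi$ be the length of $q_\lambda$. Then $f$ is trivial on $E(S_\xi)$, for otherwise a one-step extension of $q_\lambda$ would put into $H$ an element on which $f$ is nontrivial.

By (2), the kernel of the restriction map $F\to F{\restriction}H$ therefore has size at most $\lambda$. So $|F{\restriction}H|=\lambda^+$. ∎

**5.5. Lemma.** *If $\lambda$ is singular of cofinality $\omega$, the configuration is separated in $V[\mathcal G]$.*

*Proof.* In $V_1$, take $r$ from Theorem 4.3 and fix surjections $e_\mu:\mu\to X_\mu$ for $\mu\in\operatorname{ran}r$. For $\xi<\mu$, put
$$x_{\mu,\xi}=e_\mu(h_\mu(\xi)),\qquad S_{\mu,\xi}=\langle C,\ X_{<\mu},\ x_{\mu,\eta}:\eta<\xi\rangle .$$
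Let $H$ be generated by those $x_{\mu,\xi}$ that lie in $E(S_{\mu,\xi})$. Applying 3.4 with the lexicographic order gives $H\cap C=1$.

Suppose that $|F{\restriction}H|\le\lambda$. Since $\lambda^+$ remains regular, there are $K^*\subseteq K$ of size $\lambda$ in $V_1$ and $q\in\mathbb P_I$ such that

(6) $q$ forces that every $f\in F$ agrees on $H$ with some $f_k$, $k\in K^*$.

Work in $V_1$. Write $K^*=\bigcup_nK_n$ with $|K_n|<\lambda$. For $\mu\in\operatorname{ran}r$, let $S_\mu$ be generated by $C$, $X_{<\mu}$, $e_\mu[\operatorname{ran}q_\mu]$, and all $K_n$ of size less than $\mu$. This is a bound for $r$, so some $f\in F$ escapes it. Hence there is a countable set $D$ of pairs $(\mu,\zeta)$, with first coordinates unbounded in $\lambda$, such that
$$e_\mu(\zeta)\in E(S_\mu)\quad\text{and}\quad f(e_\mu(\zeta))\ne1\qquad\text{for all }(\mu,\zeta)\in D .$$

*Claim. There is a sequence $\langle(\mu_n,\zeta_n):n<\omega\rangle$ in $V$ such that the $\mu_n$ are uncountable regular cardinals strictly increasing to $\lambda$, each $\zeta_n<\mu_n$, and infinitely many terms lie in $D$.*

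The model $V_1$ is a Cohen extension of a countably closed extension $V'$ of $V$. So $D$ has a name $\dot D$ in $V'$ for a countable forcing. We may assume it is forced that $\dot D$ consists of pairs $(\mu,\zeta)$ with $\zeta<\mu<\lambda$ and $\mu$ uncountable regular, and that its first coordinates are unbounded in $\lambda$.

In $V'$, list the conditions as $s_n$, each infinitely often. Recursively choose $s_n'\le s_n$ and $(\mu_n,\zeta_n)$ so that $s'_n$ forces $(\mu_n,\zeta_n)\in\dot D$ and the $\mu_n$ increase strictly to $\lambda$. By genericity, infinitely many $s_n'$ lie in the generic filter. The sequence of pairs lies in $V$ by countable closure. This proves the claim.

Extend $q$ to $q'$ by appending $\zeta_n$ to $q_{\mu_n}$ for every $n$. By the claim, $q'\in\mathbb P_I$. Suppose $(\mu_n,\zeta_n)\in D$, and let $\xi$ be the length of $q_{\mu_n}$. Then $q'$ forces $S_{\mu_n,\xi}\le S_{\mu_n}$. So it forces the element $y_n=e_{\mu_n}(\zeta_n)$ into $H$.

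Each $k\in K^*$ lies in $S_{\mu_n}$ for all large such $n$. For these $n$ we have $f_k(y_n)=1\ne f(y_n)$. This contradicts (6). ∎

**5.6. Proof of Theorems B and B′.** By 4.1, 5.2, 5.4 and 5.5, every configuration in $V[\mathcal G]$ is separated. By 3.2, $\mathcal Y=\mathcal Z$ holds there.

For Theorem B′, use instead
$$J=(\{\omega\}\times\omega_2)\cup\{(\mu,\alpha):\omega<\mu\le\theta,\ \mu\text{ regular},\ \alpha<\theta^{++}\}.$$
This forcing is $\theta^+$-cc, so 5.3–5.5 apply to all $\lambda\le\theta$. By 3.2, only these $\lambda$ can arise from a group of size at most $\theta^+$. ∎

## § 6. Extraspecial $p$-groups and squares

**6.1.** Assume the hypotheses of Theorem C. Put $\mu_n=\sigma_n^+$, and choose infinite regular cardinals $\theta_n<\sigma_n$ increasing to $\lambda$. Let $\langle C^n_\beta\rangle$ be a $\square_{\sigma_n}$-sequence as in 1.2, and put
$$S_n=\{\delta<\mu_n:\operatorname{otp}C^n_\delta=\theta_n\}.$$
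Also fix a $\square_\lambda$-sequence $\langle D_\alpha\rangle$. We shall choose functions $g_\alpha\in\prod_n\mu_n$, for $\alpha<\lambda^+$, such that

(G1) if $\beta<\alpha$, then $g_\beta(n)<g_\alpha(n)$ for all large $n$;

(G2) if $\alpha$ is a limit, $\beta\in D_\alpha$ and $|D_\alpha|<\mu_n$, then $g_\beta(n)<g_\alpha(n)$.

Let $\mathbb V$ be the $\mathbb F_p$-space with basis vectors $v_{n,\beta}$ $(n<\omega,\ \beta<\mu_n)$ and $z_\alpha$ $(\alpha<\lambda^+)$. For each basis vector $b$ define a set $L(b)$ of basis vectors by
$$L(v_{n,\delta})=\{v_{n,\gamma}:\gamma\in C^n_\delta\}\ \ (\delta\in S_n),\qquad L(z_\alpha)=\{v_{n,g_\alpha(n)}:n<\omega\},$$
and $L(b)=\emptyset$ otherwise. Define an alternating form on $\mathbb V$ by
$$\langle b,b'\rangle=\begin{cases}1&\text{if }b'\in L(b),\\-1&\text{if }b\in L(b'),\\0&\text{otherwise.}\end{cases}$$

Let $\mathbb V_{\alpha}$ be spanned by all the $v_{n,\beta}$ and the $z_{\alpha'}$ with $\alpha'<\alpha$. In 6.2–6.5 we assume that $g_\alpha$ has been chosen for $\alpha<\alpha^*$, where $\alpha^*\le\lambda^+$, subject to (G1) and (G2). We work in $\mathbb V_{\alpha^*}$.

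**6.2.** The first lemma is the familiar way of obtaining a Kurepa family from $\square_\lambda$ (Todorcevic; see [13] and [5]).

**Lemma.** *Let $\nu<\lambda$ be uncountable and regular. Every subset of $\alpha^*$ of size $\nu$ has a subset $A$ of size $\nu$ such that, for all large $n$, the map $\alpha\mapsto g_\alpha(n)$ is injective on $A$.*

*Proof.* We may assume that the set has order type $\nu$. Let $\delta$ be its supremum. Since $\operatorname{cf}\delta>\omega$, we have $|D_\delta|<\mu_m$ for some $m$. By (G2), for $n\ge m$ the values $g_\gamma(n)$ increase strictly along the limit points $\gamma<\delta$ of $D_\delta$.

Choose an increasing sequence $\langle\gamma_i:i<\nu\rangle$ of such limit points, and members $\alpha_i$ of the set with $\gamma_i<\alpha_i<\gamma_{i+1}$. By (G1), there is one $m'\ge m$ such that, for $\nu$ many $i$,
$$g_{\gamma_i}(n)<g_{\alpha_i}(n)<g_{\gamma_{i+1}}(n)\quad\text{for all }n\ge m' .$$
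These $\alpha_i$ form $A$. ∎

**6.3. Lemma.** *If $W$ is an infinite subspace of size $\nu<\lambda$, then $W^\perp$ has index at most $\nu$.*

*Proof.* Let $A$ be the set of basis vectors occurring in elements of $W$. It suffices to show that, as $b$ ranges over the basis, there are at most $\nu$ sets of the form $L(b)\cap A$ and at most $\nu$ sets of the form $\{a\in A:b\in L(a)\}$. Put $A_n=\{\beta:v_{n,\beta}\in A\}$.

By 6.2, applied to $\nu^+$, at most $\nu$ of the sets $L(z_\alpha)$ have infinite intersection with $A$. If $C^n_\delta\cap A_n$ is infinite, it is the union of $C^n_\rho\cap A_n$ and a finite set, where $\rho$ is its largest limit point. The set $A_n$ has at most $\nu$ limit points. This deals with the first family.

At most $\nu$ vectors $b$ lie in some $L(z_\alpha)$ with $z_\alpha\in A$. So it remains to count, for fixed $n$, the sets
$$B_\beta=\{\delta\in A_n\cap S_n:\beta\in C^n_\delta\}.$$
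For $\delta\ne\delta'$, let $\Delta(\delta,\delta')$ be the least element of the symmetric difference of $C^n_\delta$ and $C^n_{\delta'}$. By coherence, these two clubs have only finitely many common points above $\Delta(\delta,\delta')$. Discard the at most $\nu$ points that arise in this way from pairs in $A_n\cap S_n$. For any remaining $\beta$ and any $\delta\in B_\beta$,
$$B_\beta=\{\delta\}\cup\{\delta'\in A_n\cap S_n:\delta'\neq\delta,\ \Delta(\delta,\delta')>\beta\}.$$
There are at most $\nu$ such sets. ∎

**6.4.** Fix $n$, and put $\mu=\mu_n$. For a vector $x$, let $x(\beta)$ be the coefficient of $v_{n,\beta}$, and put $s(x)=\{\beta:x(\beta)\neq0\}$. Call a subspace $W$ *unbounded* if $\bigcup_{x\in W}s(x)$ is unbounded in $\mu$. Define
$$\ell_b(x)=\sum_{\gamma\in C^n_\delta}x(\gamma)\quad\text{if }b=v_{n,\delta}\text{ with }\delta\in S_n,$$
and $\ell_b=0$ for all other basis vectors $b$. The next lemma isolates the $n$-th block from the rest of the space.

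**Lemma.** *If $W$ is unbounded, there are $y_\xi\in W$ $(\xi<\mu)$ such that*

1. *the sets $s(y_\xi)$ are nonempty, and $\max s(y_\xi)<\min s(y_\eta)$ for $\xi<\eta$;*
2. *for every basis vector $b$, we have $\langle b,y_\xi\rangle=\ell_b(y_\xi)$ for all but finitely many $\xi$.*

*Proof.* All sequences and subsequences in this proof have length $\mu$. Call a sequence a *step sequence* if $\mu$ splits into finitely many intervals on each of which it is constant. This property passes to subsequences and to finite pointwise combinations.

*Claim. Every sequence $\langle b_\xi\rangle$ of basis vectors has a subsequence such that, for every basis vector $b$,*

*(i) the truth values of "$b\in L(b_\xi)$" form a step sequence;*

*(ii) the truth values of "$b_\xi\in L(b)$" form a step sequence, unless $b$ has the form $v_{n,\delta}$.*

Constant sequences are trivial. Suppose the $b_\xi$ are distinct vectors $z_\alpha$. Then (ii) is trivial. By 6.2 and the $\Delta$-system lemma, we can arrange that each $b$ lies in all of the sets $L(b_\xi)$ or in at most one, which gives (i).

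So we may assume that $b_\xi=v_{m,\beta_\xi}$, with $m\ge n$ fixed and the $\beta_\xi$ strictly increasing. Write $C_\beta$ for $C^m_\beta$.

For (ii), note that $L(z_\alpha)$ contains at most one $b_\xi$. So only $b=v_{m,\delta}$ with $m>n$ needs attention. In that case $\varepsilon=\sup_\xi\beta_\xi<\mu_m$. Thin out the sequence so that $C_\varepsilon$ has a point between any two of the $\beta_\xi$, and contains either all of them or none. Suppose that $C_\delta$ contains infinitely many $\beta_\xi$, and let $\rho$ be the largest limit point of the set of these. Then $\rho$ is a limit point of $C_\varepsilon$, so $C_\delta\cap\rho=C_\rho=C_\varepsilon\cap\rho$. Thus $C_\delta$ contains all $\beta_\xi<\rho$ and only finitely many others. This proves (ii).

For (i), it suffices to prove the following. If each $\beta_\xi<\mu_m$ is zero or a limit, with $\operatorname{otp}C_{\beta_\xi}\le\theta_m$, then on some subsequence the truth values of "$\zeta\in C_{\beta_\xi}$" form a step sequence for every $\zeta$.

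We use induction on $\varepsilon=\sup_\xi\beta_\xi$. We may assume that the $\beta_\xi$ are strictly increasing. Put $\varepsilon_\xi=\sup_{\eta<\xi}\beta_\eta$. The sets $C_{\beta_\xi}\setminus\varepsilon_\xi$ are pairwise disjoint, so it is enough to treat the sets $C_{\beta_\xi}\cap\varepsilon_\xi$. Restrict attention to the stationary set of $\xi<\mu$ of cofinality $\theta_n^+$.

- Suppose $C_{\beta_\xi}\cap\varepsilon_\xi$ is unbounded in $\varepsilon_\xi$ for stationarily many such $\xi$. Considering order types shows that $m>n$, so $\varepsilon<\mu_m$. For club many $\xi$, the ordinal $\varepsilon_\xi$ is a limit point of $C_\varepsilon$. Hence on a stationary set we have $C_{\beta_\xi}\cap\varepsilon_\xi=C_\varepsilon\cap\varepsilon_\xi$. These sets increase with $\xi$, as required.
- Otherwise, Fodor's lemma gives one $\eta$ with $C_{\beta_\xi}\cap\varepsilon_\xi\subseteq\beta_\eta$ for $\mu$ many $\xi$. Each of these sets is the union of some $C_{\rho_\xi}$ and a finite set, where $\rho_\xi\le\beta_\eta<\varepsilon$ is its largest limit point, or zero if it is finite. Apply the induction hypothesis to the $\rho_\xi$ and the $\Delta$-system lemma to the finite sets.

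This proves the claim.

Now choose $x_\xi\in W$ with $\max s(x_\xi)$ strictly increasing. After thinning, we may assume that $x_\xi=\sum_{l<r}a_lb_{l,\xi}$ with $r$ and the $a_l$ fixed, and that each sequence $\langle b_{l,\xi}:\xi<\mu\rangle$ satisfies (i) and (ii). We may also assume that the $s(x_\xi)$ form a $\Delta$-system, that the coefficients on the root are constant, and that the parts outside the root are nonempty and lie one above another.

For every $b$, the values $\langle b,x_\xi\rangle-\ell_b(x_\xi)$ then form a step sequence. So the vectors $y_\xi=x_{2\xi+1}-x_{2\xi}$ are as required. ∎

**6.5. Lemma.** *Let $\mathcal W$ be a family of at most $\theta_n$ totally isotropic subspaces. There are arbitrarily large $\delta<\mu_n$ such that $\delta\notin s(x)$ for all $x\in\bigcup\mathcal W$.*

*Proof.* Take $\eta<\mu_n$, as large as we wish, above $s(x)$ for all $x$ in those members of $\mathcal W$ that are not unbounded. If no member is unbounded, we are done. Otherwise list the unbounded members as $W_i$ $(i<\theta_n)$, each cofinally often.

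For each unbounded $W\in\mathcal W$, take vectors $y^W_\xi$ from 6.4. Put
$$A_i=\{\min s(y^{W_i}_\xi):\xi<\mu_n\}\setminus\eta .$$
Let $D$ be the club of all $\varepsilon<\mu_n$ such that, for all $W$ and $\xi$, if $\min s(y^W_\xi)<\varepsilon$ then $\max s(y^W_\xi)<\varepsilon$. Apply 1.2 to obtain $\delta\in S_n$; note that $\delta>\eta$. For each $i<\theta_n$ we get one of the vectors $y^{W_i}_\xi$, call it $y_i$, with
$$\min s(y_i)=C^n_\delta(i+1),\qquad\max s(y_i)<C^n_\delta(i+2).$$
In particular, $\ell_{v_{n,\delta}}(y_i)\ne0$.

If $\delta'\in S_n$ and $\delta'\neq\delta$, then $C^n_{\delta'}\cap\delta$ is bounded in $\delta$. Otherwise $C^n_\delta$ would be a proper initial segment of $C^n_{\delta'}$ with the same order type. Hence for each basis vector $b\ne v_{n,\delta}$ we have $\ell_b(y_i)=0$ for all large $i$.

Suppose that $x\in W\in\mathcal W$ and $\delta\in s(x)$. Then $W$ is unbounded. For all large $i$ with $W_i=W$, Lemma 6.4 gives
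$$\langle x,y_i\rangle=x(\delta)\,\ell_{v_{n,\delta}}(y_i)\ne0 .$$
This contradicts the isotropy of $W$. ∎

**6.6. Proof of Theorem C.** Using $2^\lambda=\lambda^+$, list the subspaces of $\mathbb V$ of size $\lambda$ as $W^\beta$ $(\beta<\lambda^+)$. We choose the $g_\alpha$ recursively.

At stage $\alpha$, the form is already defined on $\mathbb V_\alpha$. Consider those $W^\beta$ with $\beta<\alpha$ that are totally isotropic subspaces of $\mathbb V_\alpha$. Write this family as an increasing union of families $\mathcal W_n$ with $|\mathcal W_n|\le\theta_n$. Write $\alpha$ as an increasing union of sets $B_n$ with $|B_n|<\mu_n$. Let $g_\alpha(n)$ be an ordinal given by 6.5 for $\mathcal W_n$. Choose it above $g_\beta(n)$ for all $\beta\in B_n$, and large enough to satisfy (G2). Then (G1) holds too.

We claim that $[\mathbb V:W^\perp]\le|W|$ for every infinite totally isotropic $W$. This is 6.3 if $|W|<\lambda$, and it is trivial if $|W|=\lambda^+$. Suppose $|W|=\lambda$. For all large $\alpha$, only finitely many members of $L(z_\alpha)$ occur in elements of $W$, and this finite set determines $\langle z_\alpha,\cdot\rangle$ on $W$. So the basis vectors induce at most $\lambda$ functionals on $W$, and the claim follows.

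On the other hand, $\mathbb V_0$ has size $\lambda$, and $[\mathbb V:\mathbb V_0^\perp]=\lambda^+$ because the $g_\alpha$ are distinct.

Let $\mathbb V'$ be a complement to the radical of $\mathbb V$. Choose a bilinear form $B$ on $\mathbb V'$ with $B(x,y)-B(y,x)=\langle x,y\rangle$. Let $G=\mathbb V'\times\mathbb F_p$, with multiplication
$$(x,a)(y,b)=(x+y,\ a+b+B(x,y)).$$
This is an extraspecial $p$-group of size $\lambda^+$.

A subgroup containing $G'$ is normal. Any other subgroup $H$ is abelian and has a totally isotropic image $W$ in $\mathbb V'$, so $[G:C_G(H)]=[\mathbb V:W^\perp]$. Hence $G\in\mathcal Y$. The projection of $\mathbb V_0$ to $\mathbb V'$ lifts to a subgroup of size at most $\lambda$ whose centralizer has index $\lambda^+$. Hence $G\notin\mathcal Z$. ∎

**6.7. Proof of the Corollary.** Suppose there is no inner model with a measurable cardinal. The Dodd–Jensen covering theorem [3] and Welch's theorem that squares hold in the core model [16] give $2^\sigma=\sigma^+$ and $\square_\sigma$ for every singular strong limit cardinal $\sigma$. Apply Theorem C with $\sigma_n=\beth_{\omega\cdot(n+1)}$. ∎

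## § 7. Concluding remarks

**7.1.** Under $GCH$, Rinot's theorem holds at every uncountable $\sigma$ with $\square_\sigma$ [10]. So in $L$ we may take $\sigma_n=\aleph_{n+1}$ in §6, and we obtain extraspecial groups in $\mathcal Y\setminus\mathcal Z$ of size $\aleph_{\omega+1}$. The more specific conjecture in [1, 5.5], which concerns $\omega_2$, is not treated here.

**7.2.** We have placed the consistency strength of $\mathcal Y=\mathcal Z$ between a measurable and a supercompact cardinal, but we have not determined it. In the model of Theorem B, $2^{\omega_1}$ is weakly inaccessible. We do not know whether $\mathcal Y=\mathcal Z$ is consistent with $2^{\omega_1}=\omega_2$.
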